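\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Surjectivity of pro-$l$ representations of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

An elliptic curve $E: y^2=x^3+ax+b$ over a field $K$ of characteristic $0$ and a prime $l$ give rise to representations of $G_K=\Gal(\bar K/K)$,
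$$
  \bar\rho_{l^n}: G_K\longrightarrow \GL_2(\Z/l^n\Z)
  \qquad\text{and}\qquad
  r_l: G_K\longrightarrow \Out F,
$$
where $F$ is the pro-$l$ fundamental group of $E_{\bar K}\setminus\{O\}$. This group is free of rank $2$ with abelianisation $T_lE$, so $r_l$ is a non-abelian refinement of the $l$-adic representation. The latter is surjective once it is so modulo $8$, $9$ or $l$, for $l=2$, $l=3$ and $l\ge 5$ respectively (Serre \cite{SerA} IV, 3.4). Over $\Q$, Elkies \cite{Elk} dealt with level $9$, and T.~and V.~Dokchitser \cite{DD} proved that, with $\Delta$ the discriminant and $j$ the $j$-invariant of $E$,
\begin{equation}\label{dd}
  \bar\rho_8\text{ is surjective}\iff
  \left\{\begin{array}{l}
  x^3+ax+b\text{ is irreducible},\\
  \Delta\notin\pm\Q^{\times2}\text{ and }\Delta\notin\pm2\,\Q^{\times2},\\
  j\ne-4t^3(t+8)\text{ for all }t\in\Q.
  \end{array}\right.
\end{equation}
Rouse and Zureick-Brown \cite{RZB} then found all $2$-adic images for non-CM curves over $\Q$. In this note we show that the conditions in \eqref{dd} force the whole of $r_2$ to be surjective, and we give a surjectivity criterion for $r_l$ for every $l$ and every $K$.

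Surjectivity is meant in the following sense. Let $\cM$ be the moduli stack of elliptic curves over $\Q$. Its fundamental group $\pi$ is an extension of $G_\Q$ by the profinite completion of $\SL_2(\Z)$, and $r_l$ is the composite of the map $s:G_K\to\pi$ defined by $E$ with a universal map $\pi\to\Out F$. Write $\Pi_l$ for the image of $\pi$, and $M_l$ for the closure of the image of $\SL_2(\Z)$. We call $r_l$ \emph{surjective} if its image is $\Pi_l$, as it is for the generic curve over $\Q(a,b)$. The group $\Pi_l$ maps onto $\GL_2(\Z_l)$ but is much larger. For instance, $\Pi_2$ contains a non-abelian free pro-$2$ group (Hoshi--Iijima \cite{HI}). Over $\Q$, surjectivity says that $E\setminus\{O\}$ is `$l$-monodromically full' in the terminology of Hoshi \cite{Hos}, who studied this property for curves of genus $0$. Matsumoto and Tamagawa \cite{MT} proved by Hilbert irreducibility that such curves abound, but we know of no earlier criterion in genus~$1$.

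Write $\Pi_l/M_l=\Gal(\Lambda_l/\Q)$. As $r_l$ is unramified at primes $p\ne l$ of good reduction, the field $\Lambda_l$ is unramified at all $p\ne l$. For $l\ge5$, fix a primitive root $1<m<l$ modulo $l$ and a non-zero linear form $\phi:E[l]\to\F_l$, and set
$$
  u_k=\prod_{P\in E[l],\ \phi(P)\ne0}\psi_m(P)^{\phi(P)^k}
  \ \in\ K(E[l])^\times/K(E[l])^{\times l},
$$
where $\psi_m$ is the $m$th division polynomial. Call $k$ \emph{admissible} if it is even, $2\le k\le l-1$ and $k\ne l-3$.

\begin{theorem*}
Let $E$ be an elliptic curve over a field $K$ of characteristic $0$.
\begin{enumerate}
\item
$r_2$ is surjective $\iff$ $\bar\rho_8$ is surjective.
\item
$r_3$ is surjective $\iff$ $\bar\rho_9$ is surjective, and $3$ and $\Delta$ are independent in $K^\times/K^{\times3}$.
\item
For $l\ge5$, $r_l$ is surjective $\iff$ $\bar\rho_l$ is surjective, $K\cap\Lambda_l=\Q$, and $u_k$ is not an $l$th power in $K(E[l])$ for any admissible $k$.
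\end{enumerate}
\end{theorem*}

The condition $K\cap\Lambda_l=\Q$ holds for every number field in which $l$ is unramified. For $K=\Q$ one can say more.

\begin{corollary*}
Let $E$ be an elliptic curve over $\Q$.
\begin{enumerate}
\item
$r_2$ is surjective $\iff$ the three conditions in \eqref{dd} hold.
\item
$r_5$ is surjective $\iff$ $\bar\rho_5$ is surjective.
\item
Suppose $l\ge5$ is regular, $\bar\rho_l$ is surjective, and $v_p(j)$ is negative and prime to $l$ for some prime $p$. Then $r_l$ is surjective. In particular, this holds for all semistable $E$ and all regular $l\ge11$.
\item
For each $l\ge7$, and all $j$ outside a finite set depending on $l$, $r_l$ is surjective $\iff$ $\bar\rho_l$ is surjective.
\end{enumerate}
\end{corollary*}

That elliptic units occur in $r_l$ was discovered by Nakamura \cite{Nak} (see Ishii \cite{Ish} for CM curves), and our Lemma~\ref{roots} uses an argument of Anderson and Ihara \cite{AI}. The main point here is that, for $l\ge 5$, these units give the only new obstructions, even when $l$ is irregular. The idea of constraining $M_l$ by the Galois action on the cohomology of modular curves comes from \cite{HI}. The use of logarithmic derivatives and Hecke operators in Lemma~\ref{coh} follows Mazur \cite{MazE}. Lemma~\ref{rigid} is close to results of Vatsal \cite{Vat} and Ohta \cite{Oht} on multiplicative subgroups of modular Jacobians. We deduce it from the unbounded denominators theorem \cite{CDT}, which is put to similar use in \cite{RT} and in papers cited there.

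\begin{proof}[Proof of the theorem]
We drop the index from $\Pi_l$, $M_l$ and $\Lambda_l$. Let $V$ be the standard representation of $G=\GL_2(\F_l)$, so that $\det V=\mu_l$ as a $\pi$-module. Let $\pi(n)$ be the kernel of $\pi\to\GL_2(\Z/n\Z)$, and $N$ the image of $\pi(l)$ in $\Pi$. It acts trivially on the Frattini quotient of $F$, so it is a pro-$l$ group.

We begin with the implications `$\Leftarrow$'. Suppose that $\bar\rho_l$ is surjective and $r_l$ is not, and choose a maximal open subgroup $H<\Pi$ containing the image of $r_l$. Then $HN=\Pi$. The normaliser of $H\cap N$ in $N$ is strictly larger than $H\cap N$, so $H\cap N$ is normal in $\Pi$ by maximality of $H$. For the same reason $S=N/(H\cap N)$ is a simple $\F_l[G]$-module, and $\Pi/(H\cap N)=S\rtimes G$. Projection onto $S$ is a cocycle $c:\Pi\to S$ that is non-zero on $N$ and zero on the image of $r_l$. We also view it as a cocycle on $\pi$. If $\bar\rho_{l^n}$ is surjective, then
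\begin{equation}\label{nonvan}
  c(\pi(l^n))\ne0,\qquad\text{and}\qquad c(\Gamma(l^n))\ne0\ \text{ if }\dim S>1.
\end{equation}
Indeed, if $c(\pi(l^n))=0$, then $c$ factors through $\GL_2(\Z/l^n\Z)$, and so vanishes. Moreover, $c$ is an equivariant homomorphism on $\pi(l^n)$, and the commutators of $\SL_2(\Z)$ with $\pi(l^n)$ lie in the closure of $\Gamma(l^n)$. So $c(\Gamma(l^n))=0$ implies $c(\pi(l^n))\subset S^{\SL_2(\Z)}$, which is $0$ when $\dim S>1$.

(1), (2). Let $l=2$ or $3$. The group $\Gamma(l)$ has three generators and $\Gamma(l)/\Gamma(l^2)\cong\F_l^3$, so the homomorphism $c|_{\Gamma(l)}$ kills $\Gamma(l^2)$. Hence $\dim S=1$ by \eqref{nonvan}. The abelianisation $\Z/12\Z$ of $\SL_2(\Z)$ is cut out by $\Delta^{1/12}$, so
$$
  H^1(\pi,\mu_l)=\Q^\times/\Q^{\times l}\oplus\langle\Delta\rangle\quad(l=2,3),
  \qquad H^1(\pi,\F_3)=H^1(G_\Q,\F_3).
$$
Since $c$ comes from $\Pi$, its pullback along a curve over $\Q$ with good reduction at $p\ne l$ is unramified at $p$. For $l=2$, it therefore lies in the span of $-1$, $2$ and $\Delta$. These classes vanish on $\pi(8)$, contradicting \eqref{nonvan}. For $l=3$ and $S=\F_3$ it is a character of conductor $9$, which again contradicts \eqref{nonvan}. For $l=3$ and $S=\mu_3$ it is a non-trivial combination of $3$ and $\Delta$ that becomes a cube in $K$, and this is excluded by hypothesis.

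(3). Let $l\ge5$. On the cover of $\cM$ that parametrises points $P$ of order $l$, the function $\theta=\psi_m(P)^{12}/\Delta^{m^2-1}$ is a unit. Corestricting $\frac1{12}\,\theta\otimes P^k$ to $\cM$ gives the mod $l$ Eisenstein class (cf.\ \cite{Kin})
$$
  \eta_k\in H^1(\pi,\Sym^kV\otimes\mu_l).
$$
As $\sum_P\phi(P)^k\equiv0\bmod l$, its image under $\phi^k:\Sym^kV\to\F_l$ is the Kummer class of $u_k$ whenever $\phi$ is defined over the base.

Now $S=\Sym^kV\otimes\det^i$ with $0\le k\le l-1$. If $k=0$, then $c$ kills $\SL_2(\Z)$, so it factors through $\Gal(\Lambda/\Q)$. This is impossible, since $G_K$ maps onto that group. If $k$ is odd, then $-1$ acts on $S$ by $-1$, so $H^1(\SL_2(\Z),S)=0$, contradicting \eqref{nonvan}. Lemma~\ref{coh} below and \eqref{nonvan} rule out $k=l-3$, and show that in the remaining cases $c$ is a non-zero multiple of $\eta_k$. Thus
\begin{equation}\label{vanish}
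  s^*\eta_k=0\quad\text{for some admissible }k,
\end{equation}
and so $u_k$ is an $l$th power. This proves `$\Leftarrow$'.

Conversely, suppose that $r_l$ is surjective. Then so are all the $\bar\rho_{l^n}$, and $K\cap\Lambda=\Q$. Apply Lemma~\ref{roots} to the generic curve. For $l=3$, recall also that $\Delta$ is a cube in the $3$-division field. So the classes of $3$ and $\Delta$ in $H^1(\pi,\mu_3)$ come from $\Pi$, and they remain independent over $K$. For $l\ge5$ and admissible $k$, the forms $\phi^k$ span the dual of $\Sym^kV$, so the lemma shows that $\eta_k|_{\pi(l)}$ factors through $N$. Its image is non-zero by Lemma~\ref{coh}, so it is the whole simple module. Since $G_{K(E[l])}$ maps onto $N$, the character $\phi^k\circ\eta_k$ is non-trivial on it. That is, $u_k$ is not an $l$th power.

It remains to prove the two lemmas.
\end{proof}

\begin{lemma}\label{roots}
Let $l$ be odd, and let $\Omega\supset K(E[l^\infty])$ be the fixed field of $\ker r_l$. Then $l$ is an $l$th power in $\Omega$. For $l\ge5$, so is $u_k$ for every admissible $k$.
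\end{lemma}

\begin{proof}
Let $X=E\setminus\{O\}$. As $F$ has trivial centre, the geometrically pro-$l$ fundamental group of $X_\Omega$ is $F\times Z$ with $Z\cong G_\Omega$. For an open subgroup $U<F$, the group $U\times Z$ defines a model $X_U$ over $\Omega$ of the corresponding cover. An inertia group in $F$ is generated by the commutator of a basis, and is its own normaliser. So $Z$, which centralises it, fixes every cusp of the universal cover. Hence all cusps of $X_U$ are $\Omega$-rational.

Take $U=\ker(F\to E[l^n])$. Having a rational cusp, $X_U\to X$ is the map $[l^n]:E\setminus E[l^n]\to X$. For $P\in E[l^n]\setminus\{O\}$ the function $f=x-x(P)$ is a unit on $X_U$, so $f^{1/l}$ defines a subgroup $U'$ of index $l$ in $U$. The cover $X_{U'}\to X_U$ is given by $(\gamma f)^{1/l}$ for some $\gamma\in\Omega^\times$. As its cusps are rational, $\gamma f(Q)\in\Omega^{\times l}$ for every $Q\in E[l^n]\setminus\{O,\pm P\}$. It follows that the differences $x(Q)-x(P)$, for non-zero $P\ne\pm Q$ in $E[l^\infty]$, all have the same class in $\Omega^\times/\Omega^{\times l}$. The identity
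$$
  x(lQ)-x(P)=\frac{\prod_{lP'=P}\,(x(Q)-x(P'))}{l^2\prod_{R\in E[l]\setminus\{O\}}(x(Q)-x(R))}
$$
now shows that $l^2$, and hence $l$, is an $l$th power.

For $n$ prime to $l$, let $U_n$ be the class of $\prod_P\psi_n(P)^{\phi(P)^k}$ in $\Omega^\times/\Omega^{\times l}$, written additively, so that $U_1=0$ and $U_m=u_k$. From $x(P)-x(nP)=\psi_{n-1}(P)\psi_{n+1}(P)/\psi_n(P)^2$ we get $U_{n+1}-2U_n+U_{n-1}=0$ for $2\le n\le l-2$. So $U_n=(n-1)U_2$ for $1\le n\le l-1$. From $\psi_{mn}(P)=\psi_m(P)^{n^2}\psi_n(mP)$ and its analogue with $m$ and $n$ swapped,
$$
  (n^2-n^{-k})\,U_m=(m^2-m^{-k})\,U_n .
$$
For admissible $k$ we have $m^2\ne m^{-k}$ in $\F_l$, so taking $n=l-1$ gives $U_{l-1}=0$. Therefore $U_2=0$ and $U_m=0$.
\end{proof}

For the next two lemmas let $l\ge5$, $\zeta=\zeta_l$, $\lambda=1-\zeta$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $Y/\Q$ be the modular curve of pairs $(E,\phi)$ with $\phi:E[l]\twoheadrightarrow\F_l$. By the Weil pairing it also classifies embeddings $\mu_l\hookrightarrow E$, and over $\Q(\zeta)$ it is $Y_1(l)$. The group $A=H^1(Y_{\Q(\zeta)},\mu_l)$ consists of the functions whose divisor on $Y$ is divisible by $l$, modulo $l$th powers.

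A non-zero element of $\Frac\Z_l[\zeta][[q]]$ is a power of $\lambda$ times an element with non-zero reduction $\bar f\in\F_l((q))$. We call $q\bar f'/\bar f\in\F_l[[q]]$ its \emph{reduced logarithmic derivative}. It vanishes on constants and on $l$th powers. Consider the two points of $Y$ given by
$$
  \Tate(q),\ \ \phi_\infty(\zeta^bq^{a/l})=a
  \qquad\text{and}\qquad
  \Tate(q^l),\ \ \phi_0(\zeta^bq^a)=b.
$$
Taking reduced logarithmic derivatives of the expansions at these points defines homomorphisms $\delta_\infty,\delta_0:A\to\F_l[[q]]$.

\begin{lemma}\label{coh}
Let $k$ be even with $2\le k\le l-1$, let $S=\Sym^kV\otimes\det^i$, and let $c\in H^1(\pi,S)$.
\begin{enumerate}
\item If $k\ne l-3$, then $c$ is a multiple of $\eta_k$ (in particular, $c=0$ unless $\det^i=\det$), and $\eta_k$ does not vanish on $\Gamma(l)$.
\item If $k=l-3$, then $c$ vanishes on $\Gamma(l)$.
\end{enumerate}
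\end{lemma}

\begin{proof}
Use $\zeta$ to trivialise $\det V$, and put $u=\phi^k(c)\in A$. The diamond operator $\langle d\rangle:(E,\phi)\mapsto(E,d\phi)$ takes $u$ to $u^{d^k}$, and the automorphism $\zeta\mapsto\zeta^d$ takes it to $u^{d^{1-i}}$.

We first show that
\begin{equation}\label{inj}
  \delta_\infty(u)=0\ \Longrightarrow\ c=0 .
\end{equation}
View the second Tate curve as $\Tate(q)$ over the extension given by $q^{1/l}$. The conjugates of $\phi_0$ are the $\phi_0+n\phi_\infty$, and $\sum_{n\in\F_l}(\phi_0+n\phi_\infty)^k$ is $0$ for $k<l-1$ and $-\phi_\infty^k$ for $k=l-1$. By the projection formula, the norm of the expansion $f(q^{1/l})$ of $u$ is, modulo $l$th powers, either $1$ or the inverse of the expansion at the first Tate curve. On the other hand, this norm is $\prod_nf(\zeta^nq^{1/l})$, which reduces to $\bar f(q)$. So
$$
  \delta_0(u)=0\quad(k<l-1),\qquad\delta_0(u)=-\delta_\infty(u)\quad(k=l-1).
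$$
Hence if $\delta_\infty(u)=0$, then Lemma~\ref{rigid} below shows that $\phi^k\circ c$ vanishes on $\Gamma_1(l)$. The submodule $c(\Gamma(l))$ then lies in $\ker\phi^k$, so it is zero, and $c(T)\in\ker\phi^k=(T-1)S$. As $T$ generates a Sylow $l$-subgroup of $\SL_2(\F_l)$, the class $c$ dies in $H^1(\SL_2(\Z),S)$. Since $S^{\SL_2(\Z)}=0$, we get $c=0$, proving \eqref{inj}.

The map $\delta_\infty$ is invariant under $\Gal(\Q(\zeta)/\Q)$, so \eqref{inj} gives $c=0$ unless $\det^i=\det$. From now on $i=1$, so that $u$ may be taken in $\Q(Y)$. Write $\delta_\infty(u)=\sum a_nq^n$. We claim that
\begin{equation}\label{eis}
  a_n=a_1\,\sigma_{k+1}(n)\qquad(n\ge1).
\end{equation}
Fix a prime $p\ne l$. Scale $u$ so that it has a finite non-zero reduction on the irreducible curve $Y_{\F_p}$. The same then holds for $u'=\langle p\rangle u$. Let $T_pu$ be the product of the values of $u$ at the quotients of $(E,\mu_l\hookrightarrow E)$ by the $p+1$ subgroups of order $p$. Its $q$-expansion is
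$$
  u'(q^p)\prod_{n=0}^{p-1}u(\zeta_p^nq^{1/p})\ \equiv\ u'(q)^p\,u(q)\pmod p .
$$
So $T_pu/(u\,u'^p)$ reduces to $1$ on $Y_{\F_p}$, and it defines a $\mu_l$-torsor on $Y_{\Z_{(p)}}$ that is trivial on the special fibre. As $Y$ has a smooth compactification over $\Z[1/l]$ with \'etale boundary, $H^1(Y_{\bar\Q},\mu_l)\cong H^1(Y_{\bar\F_p},\mu_l)$. Hence $T_pu/(u\,u'^p)$ is a constant times an $l$th power. Applying $\delta_\infty$, we find
$$
  a_{np}+p^{k+1}a_{n/p}=(1+p^{k+1})\,a_n ,
$$
where $a_{n/p}=0$ if $p\nmid n$. Also $a_{nl}=a_n$, as for every logarithmic derivative in $\F_l((q))$. These relations give \eqref{eis}.

The reduction $\bar u$ lies in the function field of the Igusa curve (see \cite{Gro} \S5). The diamond operators act on this field with fixed field $\F_l(j)$. It contains the $q$-expansions of the mod $l$ modular forms of level $1$, and $\langle d\rangle$ acts on those of weight $\kappa$ by $d^\kappa$. Since $q\,dj/dq=-E_4^2E_6/\Delta$ has weight $2$, the operator $\langle d\rangle$ acts by $d^{k+2}$ on
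$$
  \delta_\infty(u)=\frac1{\bar u}\,\frac{d\bar u}{dj}\cdot q\frac{dj}{dq}.
$$
Finally, let $v\in A$ be the class of the $\mu_l$-torsor $\phi^{-1}(1)$. It cuts out the cover $Y(l)\to Y$, and satisfies $\delta_\infty(v)=\pm1$ and $\delta_0(v)=0$.

(1) Here $l-1\nmid k+2$, so the Eisenstein series
$$
  G_{k+2}=-\frac{B_{k+2}}{2(k+2)}+\sum_{n\ge1}\sigma_{k+1}(n)q^n
$$
is $l$-integral. By \eqref{eis}, $\delta_\infty(u)-a_1G_{k+2}$ is a constant. As $\langle d\rangle$ acts on it by $d^{k+2}$, it is $0$. By \eqref{inj}, the map $c\mapsto a_1$ is therefore injective.

On the Tate curve, $\psi_m(z)=\pm\Theta(z^m)/\Theta(z)^{m^2}$, where
$$
  \Theta(z)=(z^{1/2}-z^{-1/2})\prod_{n\ge1}\frac{(1-q^nz)(1-q^n/z)}{(1-q^n)^2}.
$$
For $l\nmid a$, up to a root of unity and a power of $q$, the product $\prod_b\Theta(\zeta^bq^{a/l})$ equals $\prod_{n\equiv\pm a\bmod l}(1-q^n)\cdot\prod_n(1-q^n)^{-2l}$, with $n$ running over positive integers. So for $\phi=\phi_\infty$,
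\begin{equation}\label{qexp}
  u_k=(\text{root of unity})\cdot q^{e}\prod_{n\ge1}(1-q^n)^{e_n},
  \qquad e_n\equiv2(m^{-k}-m^2)\,n^k\bmod l .
\end{equation}
Thus $\eta_k$ has $a_1=2(m^2-m^{-k})\ne0$, and it spans $H^1(\pi,S)$. It does not vanish on $\Gamma(l)$, for otherwise $u_k$ would be a constant times a power of $v$, and $\delta_\infty(u_k)$ would be constant. For later use, note that $\delta_\infty(u_k)=a_1G_{k+2}$ gives
\begin{equation}\label{bern}
  e\equiv(m^{-k}-m^2)\,\frac{B_{k+2}}{k+2}\pmod l .
\end{equation}

(2) Here $\delta_\infty(u)\in\F_l(j)$. However, by a lemma of Serre (\cite{SerZ} \S1.2), the series $h=\sum\sigma_{l-2}(n)q^n$ is not in $\F_l(j)$. (Indeed $h-h^l=-\frac1{24}(q\frac d{dq})^{l-2}E_{l+1}$ has filtration $l^2-1$, so it has a pole of order prime to $l$ at some supersingular point.) Hence $a_1=0$, and a suitable product $uv^n$ is killed by both $\delta_\infty$ and $\delta_0$. By Lemma~\ref{rigid}, $\phi^k\circ c$ vanishes on $\Gamma(l)$, and as $S$ is simple, so does $c$.
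\end{proof}

\begin{lemma}\label{rigid}
If $u\in A$ has $\delta_\infty(u)=\delta_0(u)=0$, then $u$ is an $l$th power in $\bar\Q(Y)$.
\end{lemma}

\begin{proof}
We show that $u^{1/l}$ has bounded denominators. Let $W$ be the ring of integers in the completed maximal unramified extension of $\Q_l(\zeta)$, and fix $n_0\ge5$ prime to $l$. The curve $X_1(n_0l)$ has a regular proper model $\cX$ over $W$ with reduced special fibre, consisting of two smooth Igusa curves $I$ and $I'$ that cross transversally at the supersingular points (\cite{KM} Ch.~10 and 13.11, \cite{Gro} \S7). The cusps are disjoint sections away from the crossings. Our two Tate curves, equipped with $\mu_{n_0}$, give the completed local rings $W[[q]]$ at a cusp on $I$ and at a cusp on $I'$.

Pull $u$ back to $\cX$, and scale it to be a unit along $I$. Then
$$
  \dv u=lD+\beta I'+\sum_{\text{cusps }C}n_C\,C .
$$
As $\delta_\infty(u)=0$, the restriction $u|_I$ is an $l$th power. Its orders at the crossings and at the cusps show that $l\mid\beta$, and that $l\mid n_C$ whenever $C$ meets $I$. In the same way $(u/\lambda^\beta)|_{I'}$ is an $l$th power, so $l\mid n_C$ for all $C$. Thus $\dv u$ is $l$ times a divisor, which is Cartier since $\cX$ is regular.

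So the special fibre is covered by affine open subsets of $\cX$ on which $u=f_\alpha g_\alpha^l$ with $f_\alpha$ a unit. The reduction of $f_\alpha$ is an $l$th power on both $I$ and $I'$. The two $l$th roots agree at the crossings, as the characteristic is $l$, and so they glue. After lifting this root and shrinking the open set, we may assume $f_\alpha\equiv1\bmod\lambda$. Then $f_\alpha/f_{\alpha'}$ is the $l$th power of a unit. This unit is $1$ modulo $\lambda$, because the special fibre is reduced, and hence $f_\alpha\equiv f_{\alpha'}\bmod\lambda^l$. The $f_\alpha$ therefore glue to a global function on $\cX$ modulo $\lambda^l$. This function is constant, since $\cX$ is proper with connected reduced special fibre. By the binomial series, every element of $1+\lambda^lqW[[q]]$ is an $l$th power in $W[[q]]$. So the expansion $u(q)$ at the first Tate curve is a constant times an $l$th power in $\Frac W[[q]]$.

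Now change $u$ by an $l$th power and a constant so that it is regular on $Y$, and $u(q)\in\Z[\zeta]((q))\otimes\Q$ has leading coefficient $1$. Let $w\in\Q(\zeta)((q))$ be its $l$th root with leading coefficient $1$. We have shown that $w\in\Frac W[[q]]$. By normality $w\in W[[q]][1/lq]$, so $w$ has bounded denominators at $\lambda$. Next, let $R$ be the completion of $\Z[\zeta]$ at a prime above $p\ne l$. The ring $R[[q]][1/pq]$ is factorial, and $\dv u$ pulls back to $l$ times a divisor. Each unit of this ring is a constant times a power of $q$ times an element of $1+qR[[q]]$, and the last factor is an $l$th power. So $w\in R[[q]][1/pq]$. For almost all $R$ we have $u(q)\in q^{\Z}(1+qR[[q]])$, and then $w\in R((q))$. Hence $w$ has bounded denominators.

The function $w$ is holomorphic on the upper half-plane, meromorphic at the cusps, and invariant under a subgroup $\Gamma'<\Gamma_1(l)$ of index $1$ or $l$. By Calegari--Dimitrov--Tang (\cite{CDT} Thm.~1.0.1 and its extension to number fields given there), a modular form for a finite index subgroup of $\SL_2(\Z)$ whose coefficients lie in a number field and have bounded denominators is modular for a congruence subgroup. Applying this to $w\Delta^n$ for large $n$, we see that $\Gamma'$ is a congruence subgroup. The order of $u$ at each cusp of $X_1(l)$ is divisible by $l$, since this holds on $X_1(n_0l)$ and $l\nmid n_0$. So $\Gamma'$ contains $T$ and all $\SL_2(\Z)$-conjugates of $T^l$. By Wohlfahrt's theorem \cite{Woh}, a congruence subgroup containing these conjugates contains $\Gamma(l)$, up to sign. So $w$ is invariant under $\langle\Gamma(l),T\rangle=\Gamma_1(l)$, as required.
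\end{proof}

\begin{proof}[Proof of the corollary]
Part (1) follows from the theorem and \eqref{dd}. For the other parts, recall that if $\bar\rho_l$ is surjective and $r_l$ is not, then \eqref{vanish} holds.

(3) Over an extension of $\Q_p$ of degree at most $2$, $E$ is a Tate curve with $v(q)$ prime to $l$. By \eqref{qexp}, $\phi_\infty^k(s^*\eta_k)$ is represented there by an element of valuation $e\,v(q)$. The numbers $B_4,\dots,B_{l-3}$ are $l$-adic units by regularity, and $B_{l+1}/(l+1)\equiv1/12$. So $l\nmid e$ by \eqref{bern}, and \eqref{vanish} fails. If $E$ is semistable and $l\ge11$, then $\bar\rho_l$ is surjective (\cite{MazR} Thm.~4), and the minimal discriminant is not an $l$th power (\cite{MO}, with the modularity of $E$). So a suitable $p$ exists.

(4) By \eqref{vanish}, $E$ lifts to a rational point of the torsor over $\cM$ defined by some $\eta_k$. By Lemma~\ref{coh} this torsor is geometrically connected. Its coarse space is a cover of the $j$-line of degree $n=l^{k+1}$, whose monodromy is an affine action of $\PSL_2(\Z)$ on $\Sym^kV$. The genus $g$ of its compactification is given by
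$$
  2g-2=\tfrac16n-\tfrac12\nu_2-\tfrac23\nu_3-\nu_\infty ,
$$
where $\nu_2$ and $\nu_3$ count the fixed points of elements of order $2$ and $3$, and $\nu_\infty$ counts the orbits of $T$. Each of these three elements has a linear fixed space of codimension at least $2$, so it fixes at most $n/l^2$ points. The other orbits of $T$ have length at least $l$. For $l\ge11$ we get $2g-2\ge n(\frac16-\frac1l-\frac{13}{6l^2})>0$, and Faltings' theorem applies.

For $l=7$, the element $T$ has no fixed points, since $7\nmid e$. So $2g-2\ge n(\frac16-\frac17-\frac1{42})=0$, and only $g=1$ needs attention. The torsor extends over $\Z[1/7]$, and over $Y(7)$ it is a Galois cover of $7$-power degree, so the curve has good reduction outside $7$. Its Jacobian then has conductor $49$, and all such elliptic curves have rank $0$.

(2) The only admissible $k$ is $4$, and $\Sym^4V$ is the permutation module on the six lines in $V$, modulo constants. The curve $Y_0(5)$ is given by $j=(t^2+10t+5)^3/t$. The Kummer class of the unit $t$ gives an element of $H^1(\pi,\Sym^4V\otimes\mu_5)$, which is a multiple of $\eta_4$ by Lemma~\ref{coh}. So if $\bar\rho_5$ is surjective and \eqref{vanish} holds, then $t$ is a rational number times a fifth power in the sextic field $\Q(t)$. As $t$ has norm $125$, it follows that $25t$ is a fifth power. The next lemma shows that this cannot happen.
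\end{proof}

\begin{lemma}\label{five}
For every $j\in\Q_5$, the polynomial
\begin{align*}
  f(t)&=(t^2+10t+5)^3-jt\\
      &=t^6+30t^5+315t^4+1300t^3+1575t^2+(750-j)t+125
\end{align*}
has a root $t\in\bar\Q_5$ for which $25t$ is not a fifth power in $\Q_5(t)$.
\end{lemma}

\begin{proof}
Suppose not, and normalise the valuation by $v(5)=1$.

First let $v(j)\ge3$. All roots have $v(t)=1/2$, and $v(t^2+10t+5)>1$, so $-t^2/5$ is a principal unit. It is a fifth power, because $25t=t^5(-t^2/5)^{-2}$. As $\Q_5(t)$ has ramification index at most $6$, we get $v(t^2/5+1)\ge5/6$. So $v(t\mp\sqrt{-5})\ge4/3$ for one of the signs, and by symmetry each sign occurs for three roots. Hence $v(f'(\sqrt{-5}))\ge\frac83+\frac32$. But $f'(\sqrt{-5})=-3000\sqrt{-5}-15000-j$ has valuation at most $7/2$.

Now let $v(j)\le2$. By the Newton polygon there is a root $t_1\in\Q_5$ with $v(t_1)=3-v(j)\ge1$. As $25t_1$ is a fifth power, $v(t_1)\ge3$, and
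$$
  j=\frac{125}{t_1}\Bigl(1+2t_1+\frac{t_1^2}5\Bigr)^3=J^5
$$
for some $J\in\Q_5$ with $v(J)\le0$. The other five roots satisfy $t^5=J^5(1+10/t+5/t^2)^{-3}$. If $v(J)<0$, they lie in $\Q_5(\zeta_5)$ and have the form $\zeta_5^nJ(1+O(5))$ for $0\le n\le4$. The ratio of two of them is not a fifth power in $\Q_5(\zeta_5)$, a contradiction.

Finally let $v(J)=0$. These five roots are units, so each must generate a field with ramification index $5$, and $f_1=f/(t-t_1)$ is irreducible. Put $t=J+z$. Then $f_1\equiv z^5+5g(z)\bmod25$, where
$$
  g=\tfrac15(t^5-J^5-z^5)+t^4+3t^3,\qquad g'\equiv t^2(t+2)^2\bmod(5,z^4).
$$
If $J\equiv2\bmod5$, then $5\mid g(0)$ and $5\nmid g'(0)$, so $f_1$ has a root in $\Q_5$, a contradiction. Otherwise $g(0)=J^3(J+3)$ is a unit and $f_1$ is Eisenstein in $z$. Then $5=-z^5/(g+O(5))$, so $t/g^2$ is a fifth power in $\F_5[z]/(z^5)$, that is, a constant. Differentiating gives $g\equiv2tg'\bmod z^4$, and differentiating again gives $g'+2tg''\equiv0\bmod z^3$. But $g'+2tg''\equiv t^3(4t+3)$ vanishes to order at most $1$ at $z=0$.
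\end{proof}

\begin{remark*}
The curve $y^2+y=x^3-x$ has $\Delta=37$, and its $l$-adic representations are all surjective (cf.\ \cite{SerP} 5.5.6). So its $r_l$ is surjective for every regular prime $l$, including $2$ and $3$. On the other hand, the extra condition at $l=3$ is needed even over $\Q$. Since $3$ is not a cube in $\Q(\zeta_9)$, Hilbert irreducibility gives infinitely many $j\in3\,\Q^{\times3}$ that come from curves with surjective $\bar\rho_9$, and for these $r_3$ is not surjective.
\end{remark*}

\begin{remark*}
For $l\ge5$ the conditions on the $u_k$ are needed over general fields, as one sees by adjoining to $\Q(a,b)$ a point of the torsor defined by $\eta_k$. We do not know whether the finite sets in part (4) of the corollary can be taken to be empty. Nor do we know whether a given non-CM curve over $\Q$ has surjective $r_l$ for almost all $l$. When $j\notin\Z$, part (3) and Serre's open image theorem \cite{SerP} give this for almost all regular $l$.
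\end{remark*}

\end{document}
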